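\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\comp}{\textsc{Compress}}
\newcommand{\wcomp}{\textsc{WeightedCompress}}
\newcommand{\watch}{\textsc{Watch}}
\newcommand{\least}{\textsc{Least}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\title{Incremental Directed Feedback Vertex Set\\ by Resuming Iterative Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
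We show that a small minimum feedback vertex set of a directed graph can be maintained under edge insertions in almost-linear total time. Over $m$ insertions chosen by an oblivious adversary, our Las Vegas algorithm keeps a minimum solution, or reports that more than $k$ vertices are needed, in $2^{O(k(1+\log^* k))}m^{1+o(1)}$ expected total time. An almost-linear bound was previously known only for $k=0$, which is incremental cycle detection.

The dependence on $k$ matches that of the fastest static algorithm, up to the constant in the exponent. The result follows from a general way of running iterative compression online with very few compression steps. The same method gives almost-linear incremental algorithms for Almost 2-SAT, Odd Cycle Transversal and Crossing Number.
\end{abstract}

\section{Introduction}

Detecting the first cycle in a growing directed graph is a classical dynamic problem. This paper is about what happens after that cycle appears. In the \emph{incremental directed feedback vertex set} problem, edges keep arriving, and we must keep a smallest set of vertices that meets every cycle, for as long as $k$ vertices suffice.

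More precisely, a \emph{feedback vertex set} of a loopless directed graph $G=(V,E)$ is a set $X\subseteq V$ such that $G-X$ is acyclic. The graph starts with $n$ isolated vertices and receives $m\ge n$ edges, one at a time. Finding a minimum feedback vertex set is NP-hard, so the natural target is a total update time of $f(k)\,m^{1+o(1)}$.

For static graphs this target has been met. Chen, Liu, Lu, O'Sullivan and Razgon~\cite{CLLOR} proved that the problem is fixed-parameter tractable. Lokshtanov, Ramanujan and Saurabh~\cite{LRS} obtained the linear running time $O(k!\,4^kk^5m)$, and a recent preprint~\cite{Factorial} improves this to $2^{O(k(1+\log^*k))}m$.

Can such algorithms be made dynamic? Alman, Mnich and Vassilevska Williams~\cite{AMV} asked which problems with $f(k)\,n^{1+o(1)}$-time static algorithms admit update time $f(k)\,n^{o(1)}$. For \emph{undirected} feedback vertex set they gave a fully dynamic algorithm with update time $2^{O(k\log k)}\log^{O(1)}n$, answering a question of Iwata and Oka~\cite{IO}.

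The directed problem is one of their main negative examples. Under a hypothesis on reachability oracles, supporting both insertions and deletions takes polynomial time per operation, even for constant $k$~\cite{AMV}. This leaves the insertion-only case open.

That case was understood only for $k=0$. A long line of work on incremental cycle detection~\cite{HKMST,BFGT,BC,BK} led to the $m^{1+o(1)}$-time algorithm of Chen, Kyng, Liu, Meierhans and Probst Gutenberg~\cite{CKLMP}. For $k\ge1$, we know of no earlier bound better than the $f(k)\,m^2$ obtained by recomputing after every insertion.

We reach almost-linear total time for every fixed $k$.

\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that, given $k\ge 1$ and a directed graph undergoing $m$ edge insertions, explicitly maintains a minimum feedback vertex set or reports that every feedback vertex set has more than $k$ vertices. For every fixed insertion sequence, its expected total update time is
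\[
2^{O(k(1+\log^*k))}\cdot m^{1+o(1)}.
\]
The same holds for minimum feedback arc sets.
\end{theorem}

The $o(1)$ term does not depend on $k$. In particular, the total time is $m^{1+o(1)}$ for all $k=o(\log n/\log^*n)$. Up to a subpolynomial factor and the constant in the exponent, we solve all $m$ intermediate instances in the best time known for solving the last one.

The answers are always correct. The time bound assumes that the adversary does not see the maintained set, but it may see the size of that set (Corollary~\ref{cor:adaptive}). We leave open whether a deterministic algorithm can achieve the same bound.

The obvious approach is to hold on to a solution $X$, run cycle detection on $G-X$, and recompute when a cycle appears. By itself, this gains nothing. Even for $k=1$, every deterministic rule for choosing $X$ can be forced to recompute $n-1$ times (Proposition~\ref{prop:lower}). A uniformly random minimum solution would survive for long, but the static algorithms above are not samplers. They gain their speed by discarding all but a few extremal solutions.

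Our main observation is that no sampler is needed. We order the vertices at random and always hold the \emph{least} minimum solution in the induced order on sets. A decision algorithm suffices to find this solution, and we prove that it changes only $\exp(O(\sqrt{k\log n}))$ times in expectation.

\paragraph{Other problems.}
The argument uses nothing specific to cycles. It turns any iterative compression algorithm that supports undeletable elements into an incremental algorithm, provided that a fixed solution can be checked incrementally (Theorem~\ref{thm:general}). The method and two variants of it give the following.

\begin{theorem}\label{thm:others}
For each problem below, a Las Vegas algorithm maintains the optimum, or reports that it exceeds $k\ge2$, within the stated expected total time on any fixed sequence of $m$ insertions.
\begin{enumerate}
\item Almost 2-SAT under clause insertions: $(12+4\log^*k)^k\,k^{O(1)}\,m^{1+o(1)}$.
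\item Crossing Number under edge insertions: $2^{O(k\log k)}\,m^{1+o(1)}$.
\item Odd Cycle Transversal under edge insertions: $O(3^kk^5m\log^2n)$.
\end{enumerate}
\end{theorem}

There is also a static consequence. Iterative compression~\cite{RSV} normally calls its compression routine a linear number of times. This factor was removed deterministically in~\cite{LRS} for a class of problems whose solutions act as separators. Corollary~\ref{cor:static} reduces it to a polylogarithmic factor for each fixed $k$, with no assumption about separators.

\paragraph{Related work on random witnesses.}
Hiding a random choice from an oblivious adversary is a standard tool in dynamic algorithms. Examples are random roots for decremental strong connectivity~\cite{RZ}, random matched edges~\cite{BGS}, and random branching decisions~\cite{AMV}; see also the discussion in~\cite{BKMNSS}. In these examples, the choice is made from an explicit list. Our list has up to $n^k$ members and is accessible only through a decision procedure. Dell, Lapinskas and Meeks~\cite{DLM} can sample from such a list, but they need a stronger, \emph{colourful} decision oracle and call it $(k\log n)^{O(k)}$ times.

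Our counting argument adapts the analysis of the random-facet algorithm for linear programming, due to Kalai~\cite{Kalai} and to Matou\v{s}ek, Sharir and Welzl~\cite{MSW}. What we call slack plays the role of the hidden dimension in~\cite{MSW}. The variant in Appendix~\ref{app:weighted} uses the perturbed-leader rule of Kalai and Vempala~\cite{KV}.

\section{Overview}

Let $G_t$ be the graph after $t$ insertions, and let $\cF_t$ be the family of its minimum feedback vertex sets.

\paragraph{Iterative compression is already online.}
Iterative compression builds the input one piece at a time. If $X\in\cF_{t-1}$, then adding an endpoint of the new edge to $X$ gives a solution for $G_t$. A compression routine then decides whether one vertex can be saved. Nothing here looks at future edges. The only obstacle is that each of the $m$ steps takes at least linear time.

\paragraph{Pausing between compressions.}
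As long as $G_t-X$ is acyclic, the set $X$ remains minimum and no compression is needed. We therefore pause the process and let an incremental cycle detector watch $G_t-X$. When the detector finds a cycle, we resume, choose a new $X$, and start a new detector. Each solution that we hold costs almost-linear time, so it remains to hold few of them.

\paragraph{Solutions only disappear.}
Call the period in which the optimum equals $j$ \emph{stage $j$}. Within a stage, insertions destroy minimum solutions and never create them. The families $\cF_t$ thus form a decreasing chain. This chain is unknown to us, but it is fixed by the input and does not depend on our random choices.

\paragraph{The least solution.}
At the start of a stage, we order the vertices uniformly at random. We compare two solutions by their largest vertices, then by their second largest, and so on. The least solution can be found by $j$ binary searches. Each query asks whether some minimum solution lies inside a given vertex set, and a static algorithm can answer it.

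\paragraph{Why the least solution rarely changes.}
Let $u$ be the largest vertex, and let $Z$ be a solution that survives the entire stage. We use $u$ only after every solution that avoids $u$ has been destroyed. If $u\notin Z$, this never happens. So $u$ matters with probability at most $j/n$.

Suppose that $u\in Z$. Sort the vertices of $Z$ by the time at which they become unavoidable, and let $u$ be the $i$th. When we first use $u$, all remaining solutions contain the first $i$ vertices of $Z$. From then on, only $j-i$ vertices of the solution are free to vary. The index $i$ is uniformly distributed, and this leads to the recurrence
\[
b(j,n)=b(j,n-1)+\frac1n\sum_{i=1}^{j}b(j-i,n-1)
\]
for a bound on the expected number of solutions held. Its solution is at most $(3+\log^*j)^j\,n^{o(1)}$. The static running time absorbs the first factor.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm and $H_N=\sum_{i=1}^N1/i\le1+\ln N$. The number $\log^*x$ counts how often $\log$ must be applied to $x$ to reach a value of at most $1$.

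\paragraph{Deletion problems.}
The following definition collects the properties that we use.

\begin{definition}[Incremental deletion problem]\label{def:deletion}
After $t$ updates, where $0\le t\le m$, an \emph{incremental deletion problem} has a finite set $U_t$ of \emph{elements} and a family $\cS_t$ of subsets of $U_t$, called \emph{solutions}. We require $\emptyset\in\cS_0$ and, for every $t\ge1$:
\begin{itemize}
\item \textbf{Monotonicity:} $U_{t-1}\subseteq U_t$, and $X\in\cS_t$ implies $X\cap U_{t-1}\in\cS_{t-1}$.
\item \textbf{Repair:} update $t$ names an element $u_t\in U_t$ such that $X\in\cS_{t-1}$ implies $X\cup\{u_t\}\in\cS_t$.
\end{itemize}
Let $\opt_t$ be the minimum size of a solution in $\cS_t$, and let $\cF_t$ be the family of solutions of that size.
\end{definition}

For feedback vertex set, $U_t=V$ and $u_t$ is an endpoint of the new edge. For feedback arc set, $U_t$ is the current edge set and $u_t$ is the new edge.

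\begin{lemma}[Stages]\label{lem:stages}
For every $t\ge1$, we have $\opt_{t-1}\le\opt_t\le\opt_{t-1}+1$. If $s\le t$ and $\opt_s=\opt_t$, then $\cF_t\subseteq\cF_s$.
\end{lemma}

\begin{proof}
The two inequalities follow from Monotonicity and Repair, respectively. Now let $X\in\cF_t$. By Monotonicity, $X\cap U_s\in\cS_s$, so $|X\cap U_s|\ge\opt_s=|X|$. Hence $X=X\cap U_s$, and $X\in\cF_s$.
\end{proof}

\paragraph{The order on sets.}
Given a linear order $v_1<\dots<v_N$ on a set $U$, define
\[
\val(X)=\sum_{i:\,v_i\in X}2^i\qquad\text{for }X\subseteq U.
\]
Distinct sets have distinct values. For a nonempty family $\cF$ of subsets of $U$, its \emph{least} member $\min\cF$ is the member of smallest value. Every set that avoids $v_N$ has smaller value than every set that contains $v_N$.

\paragraph{The overhead function.}
Our bounds are expressed through
\[
B(k,N)=\sum_{r=0}^{k}\binom kr\frac{H_N^{\,r}}{r!},
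\]
which is nondecreasing in both arguments. The following estimates are proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:estimates}
For all $k\ge1$ and $N\ge2$, each of the following is an upper bound on $B(k,N)$:
\[
(1+H_N)^k,\qquad e^{2\sqrt{kH_N}},\qquad (3+\log^*k)^k\,N^{o(1)}.
\]
The $o(1)$ term depends only on $N$.
\end{lemma}

\section{Incremental Version of Iterative Compression}\label{sec:incremental}

This section proves a general transformation and derives Theorem~\ref{thm:main} from it. Section~\ref{sec:interface} describes the two problem-specific procedures and states the transformation. Section~\ref{sec:framework} gives the algorithm. We count the solutions that it holds, first for size one in Section~\ref{sec:warmup} and then in general in Section~\ref{sec:count}. Section~\ref{sec:proof} supplies the two procedures for feedback sets.

\subsection{What the Problem Must Provide}\label{sec:interface}

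We access the problem through two procedures. Both are called at the current time $t$ and may read the current instance.

\begin{itemize}
\item $\comp(j,W,A)$ receives a budget $j\le k$, a solution $W\in\cS_t$ with $|W|\le j+1$, and a set $A\subseteq U_t$ of allowed elements. It decides whether some $X\in\cS_t$ satisfies $X\subseteq A$ and $|X|\le j$. The set $W$ is only a hint and need not lie in $A$.
\item $\watch(X)$ receives a solution $X\in\cS_t$ and then follows the updates. It stops at the first time $t'>t$ with $X\notin\cS_{t'}$.
\end{itemize}

\begin{theorem}[Incremental compression]\label{thm:general}
Consider an incremental deletion problem with at most $N\ge2$ elements, and let $k\ge1$. Suppose that each call to $\comp$ takes time at most $C\ge N$, and that each run of $\watch$ takes total time at most $D\ge m$.

Then a Las Vegas algorithm explicitly maintains a minimum solution or reports that $\opt_t>k$. For every fixed update sequence, its expected total time is
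\[
O\big(k\,B(k,N)\cdot(kC\log N+D)\big).
\]
\end{theorem}

\subsection{The Pause/Resume Framework}\label{sec:framework}

\emph{Stage $j$} consists of the times $t$ with $\opt_t=j$. By Lemma~\ref{lem:stages}, it is an interval. If it starts at time $s$, then all minimum solutions in the stage belong to $\cF_s$ and are therefore subsets of $U_s$. We draw one random order on $U_s$ and use it for the whole stage.

\medskip
\begin{algorithm}[H]
\caption{Incremental compression}\label{alg:main}
$j\gets0$, $X\gets\emptyset$, $U\gets U_0$\;
\While{true}{
  Report $X$, and pause until $\watch(X)$ stops at some time $t$\;
  $W\gets X\cup\{u_t\}$\;
  \If{$\comp(j,W,U)$ is false}{
    $j\gets j+1$\;
    \lIf{$j>k$}{report ``more than $k$'' from now on and halt}
    $U\gets U_t$, with a new uniformly random order\;
  }
  $X\gets\least(j,W)$\;
}
\end{algorithm}
\medskip

The procedure $\least$ finds the elements of $\min\cF_t$ from largest to smallest. Let $v_1<\dots<v_{|U|}$ be the current order, and write $P_i=\{v_1,\dots,v_i\}$, with $P_0=\emptyset$.

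\medskip
\begin{algorithm}[H]
\caption{$\least(j,W)$}\label{alg:least}
$Y\gets\emptyset$, $r\gets|U|$\;
\While{$\comp(j,W,Y)$ is false}{
  Find by binary search the least $i\le r$ such that $\comp(j,W,Y\cup P_i)$ is true\;
  $Y\gets Y\cup\{v_i\}$, $r\gets i-1$\;
}
\Return $Y$\;
\end{algorithm}
\medskip

\begin{lemma}[Finding the least member]\label{lem:least}
Let $\cF$ be a nonempty family of subsets of an ordered set $U$, where $|U|\le N$ and every member has size at most $k$. Suppose that each test in Algorithm~\ref{alg:least}, applied to a set $A$, decides whether $A$ contains a member of $\cF$. Then the algorithm returns $\min\cF$ after $O(k\log N)$ tests.
\end{lemma}

\begin{proof}
Let $X^*=\min\cF$. We maintain the invariant $Y=X^*\setminus P_r$, which holds initially. Given the invariant, we claim that for $0\le i\le r$,
\begin{equation}\label{eq:test}
Y\cup P_i\text{ contains a member of }\cF\quad\Longleftrightarrow\quad X^*\cap P_r\subseteq P_i.
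\end{equation}
If the right side holds, then $Y\cup P_i$ contains $X^*$. Otherwise, $X^*$ contains some $v_h$ with $i<h\le r$. Every subset of $Y\cup P_i$ then has value less than
\[
\val(Y)+2^{i+1}\le\val(Y)+2^h\le\val(X^*),
\]
so no such subset belongs to $\cF$. This proves~\eqref{eq:test}.

By the case $i=0$, the loop ends exactly when $Y=X^*$. Until then, the binary search finds the largest element of $X^*\cap P_r$, and the invariant is preserved. There are $|X^*|\le k$ iterations, each with $O(\log N)$ tests.
\end{proof}

\begin{lemma}[Correctness]\label{lem:correct}
After processing update $t$, Algorithm~\ref{alg:main} reports ``more than $k$'' if $\opt_t>k$. Otherwise, it has $j=\opt_t$ and $X=\min\cF_t$, with respect to the order of the current stage.
\end{lemma}

\begin{proof}
We use induction on $t$. In stage $0$, the only minimum solution is $\emptyset$ and no order is needed. In particular, the claim holds for $t=0$. Once the optimum exceeds $k$, it stays above $k$. So assume that $j=\opt_{t-1}\le k$ and $X=\min\cF_{t-1}$.

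If $X\in\cS_t$, the algorithm remains paused. By Lemma~\ref{lem:stages}, $\opt_t=j$ and $X\in\cF_t\subseteq\cF_{t-1}$. Hence $X=\min\cF_t$.

Otherwise, $\watch$ stops at time $t$. By Repair, $W$ is a solution of size at most $j+1$. If $\opt_t=j$, then every member of $\cF_t$ lies in $U$, so the call $\comp(j,W,U)$ returns true. If not, then $\opt_t=j+1$, the call returns false, and the algorithm correctly halts or starts the next stage.

Whenever $\least$ is called, we therefore have $j=\opt_t$. The solutions of size at most $j$ are then exactly the members of $\cF_t$, and Lemma~\ref{lem:least} applies.
\end{proof}

It remains to count the distinct sets $\min\cF_t$ within a stage.

\subsection{Warm-up: Solutions of Size One}\label{sec:warmup}

In stage $1$, every minimum solution is a single element. List these elements as $x_1,x_2,\dots$, starting with the one that survives longest and breaking ties arbitrarily. While $\{x_i\}$ is a solution, so are $\{x_1\},\dots,\{x_{i-1}\}$. We can thus hold $\{x_i\}$ only if $x_i$ is the smallest of $x_1,\dots,x_i$ in the random order. This has probability $1/i$, so we hold at most $H_N$ solutions in expectation.

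For larger solutions, one might hope to pay this factor once per element and obtain $H_N^k$. That would suffice for constant $k$. For $k=\Theta(\log N)$, however, it equals $k^{\Theta(k)}$ and exceeds the static running time. The next argument avoids this loss by fixing several elements at once.

\subsection{How Often the Least Solution Changes}\label{sec:count}

A \emph{chain on $U$} is a sequence $\cF_1\supseteq\dots\supseteq\cF_T$ of nonempty families of subsets of $U$, with $T\ge1$. Its \emph{core} and its \emph{slack} are
\[
K=\bigcap_{X\in\cF_1}X\qquad\text{and}\qquad\max_{X\in\cF_1}|X\setminus K|.
\]
The minimum solutions in stage $j$ form a chain of slack at most $j$.

\begin{lemma}[Few changes]\label{lem:changes}
Fix a chain of slack at most $d$ on a set $U$ of $N$ elements, and order $U$ uniformly at random. The expected number of distinct sets among $\min\cF_1,\dots,\min\cF_T$ is at most $B(d,N)$.
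\end{lemma}

\begin{proof}
Define $b(d,0)=1$ and, for $N\ge1$,
\begin{equation}\label{eq:rec}
b(d,N)=b(d,N-1)+\frac1N\sum_{i=1}^{d}b(d-i,N-1).
\end{equation}
We first prove the bound $b(d,N)$ by induction on $N$, for all $d$ and all chains simultaneously. If $N=0$, then every family equals $\{\emptyset\}$ and the bound holds. Let $N\ge1$.

\medskip\noindent\textbf{Splitting the chain.}
For $u\in U$, let $\tau(u)$ be the last index $t$ such that some member of $\cF_t$ avoids $u$. Put $\tau(u)=0$ if there is no such index. These numbers do not depend on the order. Define two sequences of families on $U\setminus\{u\}$:
\begin{align*}
\mathcal A^u_t&=\{X\in\cF_t: u\notin X\} &&\text{for }1\le t\le\tau(u),\\
\mathcal B^u_t&=\{X\setminus\{u\}:X\in\cF_t\} &&\text{for }\tau(u)<t\le T.
\end{align*}
Each sequence is a chain, unless its range of indices is empty.

Condition on $u$ being the largest element. For $t\le\tau(u)$, the least member of $\cF_t$ avoids $u$, so $\min\cF_t=\min\mathcal A^u_t$. For $t>\tau(u)$, every member contains $u$, so $\min\cF_t=\{u\}\cup\min\mathcal B^u_t$. The number of distinct least members of the original chain is thus the sum of the numbers for $\mathcal A^u$ and $\mathcal B^u$.

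Both sequences are determined by $u$, and the order on $U\setminus\{u\}$ is still uniform. We may therefore apply the induction hypothesis to each of them and add the expectations.

\medskip\noindent\textbf{Bounding the slack.}
Fix $Z\in\cF_T$. Since $Z\in\cF_1$, it contains the core $K$. Write $Z\setminus K=\{z_1,\dots,z_s\}$, where $s\le d$ and $\tau(z_1)\le\dots\le\tau(z_s)$. Passing to a subfamily can only enlarge the core, so $\mathcal A^u$ has slack at most $d$ whenever it is present. There are three cases.
\begin{itemize}
\item If $u\notin Z$, then $\tau(u)=T$ and only $\mathcal A^u$ is present. The conditional expectation is at most $b(d,N-1)$.
\item If $u\in K$, then $\tau(u)=0$ and only $\mathcal B^u$ is present. Its core is $K\setminus\{u\}$ and its slack is at most $d$. The conditional expectation is again at most $b(d,N-1)$.
\item If $u=z_i$, then for $t>\tau(u)$ every member of $\cF_t$ contains $K\cup\{z_1,\dots,z_i\}$. Each such member has at most $d-i$ other elements. Hence $\mathcal B^u$, if present, has slack at most $d-i$. The conditional expectation is at most $b(d,N-1)+b(d-i,N-1)$.
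\end{itemize}
Each element is the largest with probability $1/N$. Averaging and using $s\le d$ gives the bound $b(d,N)$.

\medskip\noindent\textbf{Solving the recurrence.}
Let
\[
e_r(N)=\sum_{1\le i_1<\dots<i_r\le N}\frac1{i_1\cdots i_r},\qquad e_0(N)=1.
\]
We claim that $b(d,N)=\sum_{r\ge0}\binom dr e_r(N)$. This holds for $N=0$. For the inductive step, substitute the formula for $N-1$ into~\eqref{eq:rec} and use $\sum_{i=1}^d\binom{d-i}r=\binom d{r+1}$. We obtain
\[
b(d,N)=\sum_{r\ge0}\binom dr e_r(N-1)+\sum_{r\ge0}\binom d{r+1}\frac{e_r(N-1)}N=\sum_{r\ge0}\binom dr e_r(N),
\]
because $e_{r+1}(N)=e_{r+1}(N-1)+e_r(N-1)/N$. Finally, every term of $e_r(N)$ occurs $r!$ times in the expansion of $H_N^{\,r}$. Thus $e_r(N)\le H_N^{\,r}/r!$, and $b(d,N)\le B(d,N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Correctness is Lemma~\ref{lem:correct}. For the running time, fix the update sequence. This fixes the stages and their chains, independently of the random orders.

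In each stage, the algorithm starts one run of $\watch$ for each distinct least solution. By Lemma~\ref{lem:changes}, the expected number of iterations of its main loop is at most
\[
\sum_{j=0}^kB(j,N)\le(k+1)B(k,N).
\]
An iteration consists of one run of $\watch$, at most one random permutation, and $O(k\log N)$ calls to $\comp$. Drawing a permutation and preparing an allowed set each take $O(N)$ expected time. The bound follows.
\end{proof}

We record two consequences.

\begin{corollary}[Adaptive updates]\label{cor:adaptive}
The bound of Theorem~\ref{thm:general} also holds against an adaptive adversary that observes only the values $\min\{\opt_t,k+1\}$.
\end{corollary}

\begin{proof}
Fix the adversary's own random bits. The reported values are always correct, so they are determined by the preceding updates. By induction, the entire update sequence is then fixed.
\end{proof}

\begin{corollary}[Static compression]\label{cor:static}
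Suppose that all updates are known in advance and that, given $X$ and $t$, one can test whether $X\in\cS_t$ in time $R\ge m$. Then Theorem~\ref{thm:general} holds with $D=O(R\log m)$. In particular, the final instance is solved with $O(k^2B(k,N)\log N)$ calls to $\comp$ in expectation.
\end{corollary}

\begin{proof}
If $X\in\cS_s$, then by Monotonicity the times $t\ge s$ with $X\in\cS_t$ form an interval. We implement $\watch(X)$ by a binary search for its end.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

We use two known algorithms as black boxes.

\begin{theorem}[\cite{CKLMP}]\label{thm:cycle}
For a directed graph undergoing $m$ edge insertions, there are deterministic algorithms with total time $m^{1+o(1)}$ that (a) report the first insertion that creates a cycle, and (b) explicitly maintain the strongly connected components.
\end{theorem}

\begin{theorem}[\cite{LRS,Factorial}]\label{thm:static}
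One can decide deterministically in $f(k)(n+m)$ time whether a directed graph has a feedback vertex set of size at most $k\ge1$. This holds with $f(k)=O(k!\,4^kk^5)$ by~\cite[Theorem~1]{LRS}, and with $f(k)=2^{O(k(1+\log^*k))}$ by~\cite[Theorem~1]{Factorial}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We implement the two procedures of Section~\ref{sec:interface}.

\medskip\noindent\textbf{Watching a solution.}
For $\watch(X)$, start a new cycle detector from Theorem~\ref{thm:cycle}(a). Insert the edges of the current graph $G-X$, and then every new edge with no endpoint in $X$. This gives $D=m^{1+o(1)}$.

\medskip\noindent\textbf{Restricting the solution.}
For $\comp(j,W,A)$, we ignore the hint $W$. Build a graph $G'$ with one copy of each vertex in $A$ and $j+1$ copies of every other vertex. For each edge $(u,v)$ of $G$, add an edge from every copy of $u$ to every copy of $v$. We claim that $G$ has a feedback vertex set $X\subseteq A$ of size at most $j$ if and only if $G'$ has a feedback vertex set of size at most $j$.

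Given such an $X$, any cycle of $G'-X$ would project to a closed walk in the acyclic graph $G-X$. So $X$ is a feedback vertex set of $G'$. Conversely, let $X'$ be a feedback vertex set of $G'$ with $|X'|\le j$, and put $X=X'\cap A$. Every vertex of $G-X$ has a copy outside $X'$. Choosing one such copy for each vertex embeds $G-X$ in $G'-X'$, so $G-X$ is acyclic.

The graph $G'$ has size $O(k^2m)$. For $j=0$ we test it for acyclicity, and otherwise we use Theorem~\ref{thm:static}. This gives $C=O(k^2f(k)m)$.

\medskip\noindent\textbf{Runtime.}
By Theorem~\ref{thm:general} and Lemma~\ref{lem:estimates}, the expected total time is at most
\[
k^4f(k)\cdot B(k,m)\cdot m^{1+o(1)}\le k^4f(k)\,(3+\log^*k)^k\,m^{1+o(1)}.
\]
With the function $f$ from~\cite{Factorial}, this is $2^{O(k(1+\log^*k))}m^{1+o(1)}$. Using only the older algorithm of~\cite{LRS} gives $k^{(1+o(1))k}\,m^{1+o(1)}$.

\medskip\noindent\textbf{Feedback arc sets.}
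Now the elements are the edges. For $\watch(X)$, give the cycle detector all edges outside $X$. For $\comp(j,W,A)$, subdivide every edge, allow only the subdivision vertices of the edges in $A$, and apply the vertex version. The bounds on $C$ and $D$ are unchanged, and there are at most $m$ elements.
\end{proof}

\appendix

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:estimates}]
Dropping the factors $1/r!$ gives $B(k,N)\le(1+H_N)^k$.

For every $x>0$, the binomial theorem gives $\binom kr\le x^r(1+1/x)^k$. Hence
\begin{equation}\label{eq:tradeoff}
B(k,N)\le(1+1/x)^k\,e^{xH_N}.
\end{equation}
The right side is at most $e^{k/x+xH_N}$. Choosing $x=\sqrt{k/H_N}$ proves the second bound.

For the third bound, take $x=1/\log^*N$ in~\eqref{eq:tradeoff}. Then $e^{xH_N}\le(eN)^{1/\log^*N}=N^{o(1)}$, and the other factor is $(1+\log^*N)^k$. If $k\le\log\log N$, this factor is at most $(1+\log^*N)^{\log\log N}=N^{o(1)}$. Otherwise $\log^*N\le2+\log^*k$, and the factor is at most $(3+\log^*k)^k$.
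\end{proof}

The next proposition shows that hidden randomness is necessary for any method that pays for each change of the solution. It also shows that, even with such randomness, a logarithmic number of changes cannot be avoided.

\begin{proposition}\label{prop:lower}
Consider any algorithm that explicitly maintains a minimum feedback vertex set.
\begin{enumerate}
\item For $n\ge3$, an adversary that sees the set can force $n-1$ changes while the optimum is $1$.
\item For $n=k\ell$ with $\ell\ge3$, some fixed insertion sequence forces at least $k(H_\ell-1)$ changes in expectation while the optimum is $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a directed cycle $v_1,\dots,v_\ell$, with indices modulo $\ell$. To \emph{bypass} $v_i$, insert the edge $(v_{i-1},v_{i+1})$. This creates a cycle that avoids $v_i$. On the other hand, if $v_h$ has not been bypassed, then all edges not incident to $v_h$ go forward in the order $v_{h+1},\dots,v_{h-1}$. So the solutions of size one are exactly the vertices that have not been bypassed.

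For the first claim, take $\ell=n$ and bypass the reported vertex $n-1$ times.

For the second claim, take $k$ disjoint cycles. In each cycle, repeatedly bypass a uniformly random remaining vertex until one is left. A minimum solution holds exactly one remaining vertex from each cycle. A bypass in a cycle with $r$ remaining vertices therefore forces a change with probability $1/r$. The expected number of forced changes is $k\sum_{r=2}^\ell1/r$, and some fixed sequence attains at least this average.
\end{proof}

\section{Almost 2-SAT and Crossing Number}\label{app:applications}

\subsection{Almost 2-SAT}

A 2-CNF formula on $n\le m$ variables receives $m$ clauses, one at a time. A solution is a set of clauses whose removal makes the formula satisfiable. This is an incremental deletion problem in which $u_t$ is the new clause. For a static formula of length $\ell$, one can decide whether a solution of size at most $k$ exists in $O(4^kk^4\ell)$ time~\cite{RS}; see also~\cite{IOY}.

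\begin{proof}[Proof of Theorem~\ref{thm:others}(1)]
For $\comp(j,W,A)$, replace each clause $(a\vee b)$ by pairs of clauses $(a\vee y),(\neg y\vee b)$, with a new variable $y$ for each pair. Use one pair if the clause is in $A$, and $j+1$ pairs otherwise.

Fix an assignment of the original variables. The best choice of $y$ satisfies both clauses of its pair if $a\vee b$ holds, and exactly one of them otherwise. Thus a violated clause costs one deletion if it is in $A$, and $j+1$ deletions if it is not. The new formula has a solution of size at most $j$ exactly when the original has such a solution inside $A$. This gives $C=4^kk^{O(1)}m$.

For $\watch(X)$, use Theorem~\ref{thm:cycle}(b) on the implication graph of the clauses outside $X$. A clause $(a\vee b)$ contributes the edges $\neg a\to b$ and $\neg b\to a$. The formula is unsatisfiable exactly when some variable $x$ is in the same strongly connected component as $\neg x$~\cite{APT}.

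Suppose that this first happens when $(a\vee b)$ is inserted. A closed walk through $x$ and $\neg x$ must use a new edge, so their component contains $a$ or $b$. Negation maps components to components, so this component is closed under negation. Hence it suffices, after each insertion, to compare the components of $a$ and $\neg a$, and those of $b$ and $\neg b$. This gives $D=m^{1+o(1)}$.

Theorem~\ref{thm:general} and Lemma~\ref{lem:estimates} complete the proof.
\end{proof}

\subsection{Crossing Number}

The crossing number of a simple undirected graph is the minimum number of crossings in a plane drawing of it. This is not a deletion problem, but Lemmas~\ref{lem:least} and~\ref{lem:changes} apply to any chain of families of small sets. We use two known results. One can decide in $2^{O(k\log k)}(n+m)$ time whether the crossing number is at most $k$~\cite{Crossing}. Planarity can be maintained deterministically in $O(\log^3n)$ amortized time per edge update~\cite{HR}.

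\begin{proof}[Proof of Theorem~\ref{thm:others}(2)]
The crossing number never decreases. Consider a stage in which it equals $j\le k$, starting at time $s$, and let $U=E(G_s)$. For $t\ge s$, let $\cF_t$ consist of the sets $Y\subseteq U$ with $|Y|\le2j$ such that $G_t$ has a drawing with at most $j$ crossings in which all crossed edges belong to $Y$.

Erasing edges from a drawing shows that these families decrease. A drawing of $G_t$ with at most $j$ crossings already has $j$ crossings among the edges of $G_s$. So all of its crossed edges lie in $U$. Therefore $\cF_t$ is nonempty exactly until the stage ends. As before, we order $U$ at random and hold $\min\cF_t$.

\medskip\noindent\textbf{Testing an allowed set.}
To decide whether $A\subseteq U$ contains a member of $\cF_t$, replace every edge of $G_t$ outside $A$ by $2j+1$ internally disjoint paths of length two. Then test whether the new graph has crossing number at most $j$.

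If $A$ contains a member, we can draw each bundle of paths alongside its uncrossed edge. Conversely, $j$ crossings involve at most $2j$ paths, so every bundle has an uncrossed path. Keeping one such path per bundle gives a drawing of $G_t$ whose crossed edges form a subset of $A$ of size at most $2j$.

\medskip\noindent\textbf{Watching a set.}
Given $Y$, enumerate all lists of at most $j$ pairs of distinct edges of $Y$, together with an order of the pairs along each edge. There are $2^{O(k\log k)}$ choices. For each choice, create a new vertex for each pair and route both of its edges through that vertex, in the chosen orders. Subdivide the resulting segments to keep the graph simple. We maintain the planarity of all these graphs under the later insertions.

We claim that $Y\in\cF_t$ exactly when one of these graphs is planar. A drawing that witnesses $Y\in\cF_t$ is optimal, so no edge crosses itself. Placing a vertex at each crossing then gives a plane embedding of one of the graphs. Conversely, a plane embedding gives a drawing of $G_t$ in which edge interiors meet only at the new vertices. Each such point is either a crossing of two edges of $Y$ or a touching that can be pulled apart.

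\medskip\noindent\textbf{Runtime.}
When $Y$ fails, we first test $A=U$. If the test succeeds, we find the new least member by Lemma~\ref{lem:least}. Otherwise, at most $k$ static calls find the new crossing number or show that it exceeds $k$.

By Lemma~\ref{lem:changes}, we hold at most $(k+1)B(2k,m)$ sets in expectation. Each costs $2^{O(k\log k)}m\log^3m$ time. The claimed bound follows from Lemma~\ref{lem:estimates}.
\end{proof}

\section{Fewer Restarts with Weighted Compression}\label{app:weighted}

Some compression routines can optimize a linear function over the minimum solutions. In that case, random weights can replace the random order, and the number of solutions held in stage $j$ drops to $O(j^2\log N)$. The rule is a lazy form of following the perturbed leader~\cite{KV}. The injection in the proof is of the kind used to prove the isolation lemma in~\cite{TaShma}.

\begin{lemma}[Few changes under random weights]\label{lem:weighted}
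Fix a chain $\cF_1\supseteq\dots\supseteq\cF_T$ on $N$ elements in which every set has size exactly $j\ge1$. Let $q=j/(j+1)$ and $L=\lceil(j+1)\ln(2N)\rceil$. Give each element an independent weight in $\{0,\dots,L-1\}$, where weight $i$ has probability proportional to $q^i$.

Suppose that we hold a set until it leaves the family, and that each set we pick has maximum weight in the current family. Then, for any tie-breaking rule, we pick at most $2+2e\,j(j+1)H_N$ sets in expectation.
\end{lemma}

\begin{proof}
First let the weights be untruncated, so that $\Pr[w(u)=i]=(1-q)q^i$ for all $i\ge0$. Let $V_t$ be the maximum weight of a member of $\cF_t$. For $t<T$, let $E_t$ be the event that some member of $\cF_t\setminus\cF_{t+1}$ has weight $V_t$. The held set always has maximum weight, so the number of sets picked is at most
\[
Q=1+\sum_{t<T}\mathbf 1[E_t].
\]

For a weight vector $w\in E_t$, choose a set $X\in\cF_t\setminus\cF_{t+1}$ of weight $V_t$ by a fixed rule. Let $w'$ be obtained by adding $1$ to the weight of each element of $X$. The weight of $X$ grows by $j$, and that of every other member grows by at most $j-1$. Under $w'$, the set $X$ is thus the unique heaviest member of $\cF_t$.

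This has two consequences. First, $w'$ determines $X$ and hence $w$, so the map $w\mapsto w'$ is injective. Second, $V_{t+1}<V_t$ under $w'$. Since $\Pr[w']=q^j\Pr[w]\ge\Pr[w]/e$, we get
\[
\Pr[E_t]\le e\Pr[V_{t+1}<V_t].
\]

The values $V_t$ are nonincreasing nonnegative integers, so they decrease at most $V_1\le j\max_uw(u)$ times. Each weight is distributed as the floor of an exponential variable with rate $\ln(1/q)\ge1/(j+1)$. Hence $\mathbb E[\max_uw(u)]\le(j+1)H_N$, and
\[
\mathbb E[Q]\le1+e\,j(j+1)H_N.
\]

The distribution in the statement is obtained by conditioning on all weights being less than $L$. This event has probability at least $1-Nq^L\ge1/2$. Conditioning on it at most doubles $\mathbb E[Q]$.
\end{proof}

We apply this to Odd Cycle Transversal, where the graph is undirected and a solution is a vertex set $X$ such that $G-X$ is bipartite. The compression routine is that of Reed, Smith and Vetta~\cite{RSV}, with vertex costs added. The resulting bound has the same exponential factor $3^k$ as the static linear-time algorithm of~\cite{KMRS}.

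\begin{proof}[Proof of Theorem~\ref{thm:others}(3)]
We follow Algorithm~\ref{alg:main}, with $U_t=V$. Stage $0$ ends when the first odd cycle appears. In each stage $j\ge1$, we draw weights $w$ as in Lemma~\ref{lem:weighted}. We replace $\comp$ and $\least$ by a routine $\wcomp(j,W,w)$. It is called only when $\opt_t\ge j$, and it returns a heaviest solution of size $j$ or reports that none exists. In the latter case, we halt if $j=k$, and otherwise start the next stage and call it again with new weights.

\medskip\noindent\textbf{From weights to costs.}
Let $M=(j+1)L$, and give vertex $v$ the positive integer cost $M-w(v)$. A set of size $j$ costs at most $jM$. A larger set costs more than $(j+1)(M-L)=jM$. It therefore suffices to find a cheapest solution, provided that its cost is at most $jM$.

\medskip\noindent\textbf{Compression.}
Fix a proper coloring $\chi:V\setminus W\to\{0,1\}$ of $G-W$. Enumerate the at most $3^{j+1}$ partitions $W=W_0\sqcup W_1\sqcup W_\times$ in which $W_0$ and $W_1$ are independent sets. The vertices of $W_\times$ are deleted, and those of $W_c$ receive color $c$.

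A surviving vertex $v\notin W$ with a neighbor in $W_c$ must receive color $1-c$. Put $v$ in a set $S$ if some such requirement agrees with $\chi(v)$, and in a set $S'$ if some such requirement disagrees. A vertex may be in both sets.

For $Y\subseteq V\setminus W$, a proper 2-coloring of a connected component of $G-W-Y$ either equals $\chi$ everywhere or differs from it everywhere. Hence the coloring of $W_0\cup W_1$ extends to $G-W_\times-Y$ exactly when $Y$ meets every $S$--$S'$ path in $G-W$, including paths with a single vertex.

A cheapest such $Y$ is a minimum vertex cut with integer capacities. We compute it by augmenting paths and abandon the partition if the flow exceeds $jM$. Finally, we take the cheapest set $W_\times\cup Y$ over all partitions and accept it if its cost is at most $jM$. One call takes $O(3^j\cdot jM\cdot m)=O(3^jj^3m\log n)$ time.

\medskip\noindent\textbf{Runtime.}
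We implement $\watch(X)$ in $O(m\log n)$ time by a union--find structure with parity labels on $G-X$. By Lemma~\ref{lem:weighted}, stage $j$ uses $O(j^2\log n)$ calls to $\wcomp$ and runs of $\watch$ in expectation. Summing over $j\le k$ gives $O(3^kk^5m\log^2n)$.
\end{proof}

\end{document}
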